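\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{Linear Programming Requires Cubic Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many bits $s$ servers must exchange to solve a linear program in $d$ variables when its constraints, which have $L$-bit coefficients, are divided among them. Vempala, Wang, and Woodruff gave a deterministic protocol that uses $O(sd^3L\log^2 d)$ bits for any number of constraints, and asked for the true complexity. For a constant number of servers the best lower bound was $\Omega(d^2L)$. This is the cost of solving a linear system, and also the size of a certificate for either answer.

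We prove that three servers need $\Omega(d^3L)$ bits whenever $L\ge d^2\log d$. The bound holds for randomized protocols with any number of rounds, in the blackboard model, and for merely testing feasibility. In this range of $L$ it determines the communication complexity of linear programming up to a factor of $\log^2 d$, for every constant $s\ge3$ in the coordinator model and for $3\le s\le d$ in the blackboard model. It also shows that linear programs are harder than linear systems by a factor of $d$. For shorter coefficients we obtain the bound $\tilde\Omega((dL)^{5/3})$. The hard instances have exponentially many constraints.
\end{abstract}

\section{Introduction}
A linear program that is too large for one machine can be stored by giving each of $s$ servers some of its constraints. Server $P_i$ then holds a system $A^{(i)}x\le b^{(i)}$ in $d$ variables with $L$-bit integer coefficients. The servers want to find a point satisfying all the constraints, or to learn that there is none, and we count the bits they exchange. In the \emph{coordinator model} each message travels between one server and a coordinator. In the \emph{blackboard model} each message is seen by everyone and is paid for once.

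The communication complexity of convex optimization was first studied by Tsitsiklis and Luo \cite{TL}. For linear programming, the general bounds are due to Vempala, Wang, and Woodruff \cite{VWW}. Their version of the center-of-gravity method uses $O(sd^3L\log^2d)$ bits, however many constraints there are. Their lower bound is $\tilde\Omega(d^2L+sd)$ in the coordinator model and $\Omega(d^2L+s)$ in the blackboard model. It comes from linear systems, for which it is tight.

The same gap appears in distributed learning \cite{KLMY}. For two servers whose constraints come from a fixed domain of size $n$, Braverman, Kol, Moran, and Saxena \cite{BKMS} prove an upper bound of $O(d^2\log d\log n)$ and, for a suitable domain, a lower bound of $\Omega(d\log(n/d))$. Ghadiri et al.\ \cite{GLPSWY} solve well-conditioned programs approximately with $\tilde O(sd^{1.5}L+d^2L)$ bits. Assadi, Karpov, and Zhang \cite{AKZ} give tradeoffs between rounds and communication in low dimension, and Wang \cite{Wang} gives tight bounds for singularity of integer matrices with long entries.

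As far as we know, no lower bound above $d^2L$ was known for a constant number of servers. One obstacle is that both answers have short certificates. An infeasible system contains $d+1$ constraints that are already infeasible, and a feasible system has a solution specified by at most $d$ constraints. A larger lower bound must therefore show that a certificate is much harder to find than to check.

\begin{question}\label{q:cubic}
Is the cubic dependence on the dimension necessary?
\end{question}

The known separations between linear programs and linear systems \cite{VWW,GLPSWY} either use many servers in the coordinator model, or compare with feasibility testing for linear systems, which is cheap because equations can be hashed.

\begin{question}\label{q:systems}
With few servers, or with a blackboard, does a linear program cost more to solve than a linear system?
\end{question}

These are cases of Questions 1.3 and 1.5 of \cite{VWW}. That paper closes by asking for the randomized complexity of linear programming as a function of $s$, $d$, and $L$.

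\subsection{Our Contributions}
\subsubsection{Linear Programming}
We answer both questions affirmatively for three or more servers.

\begin{theorem}\label{thm:main}
Let $s\ge3$, let $d$ be sufficiently large, and let $L\ge d^2\log d$. Every randomized protocol that tests feasibility of linear programs with error at most $1/3$ uses $\Omega(d^3L)$ bits, in both the coordinator model and the blackboard model.
\end{theorem}

The deterministic protocol of \cite[Theorem 11.3]{VWW} runs for $O(d^2L\log d)$ iterations. In each iteration the servers are polled for a violated constraint, and one vector of $O(d\log d)$ bits is broadcast. So we obtain nearly matching bounds.

\begin{corollary}\label{cor:tight}
Let $L\ge d^2\log d$. The randomized and deterministic communication complexities of linear programming are $\Omega(d^3L)$ and $O(d^3L\log^2d)$, in the coordinator model for every constant $s\ge 3$, and in the blackboard model for $3\le s\le d$.
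\end{corollary}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccc}
\hline\hline
Problem & Upper Bound \cite{VWW} & Lower Bound \cite{VWW} & This Paper\\
\hline
Solving a linear system & $O(d^2L)$ & $\Omega(d^2L)$ & \\
Solving a linear program & $O(d^3L\log^2d)$ & $\Omega(d^2L)$ & $\Omega(d^3L)$\\
Exact $\ell_\infty$ regression & $O(d^3L\log^2d)$ & $\Omega(d^2L)$ & $\Omega(d^3L)$\\
\hline
\end{tabular}
\caption{Bounds for constant $s\ge3$ and $L\ge d^2\log d$, in either model.}
\end{table}

Thus neither randomness nor a broadcast channel can substantially improve the cutting-plane method in this range. For shorter coefficients we prove the following bound, which exceeds $d^2L$ once $L$ is a large constant multiple of $\sqrt d\log d$.

\begin{theorem}\label{thm:short}
For $s\ge3$, sufficiently large $d$, and $L\le d^2\log d$, testing feasibility requires $\Omega\big((dL)^{5/3}/\log^{2/3}(dL)\big)$ bits of randomized communication in both models.
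\end{theorem}

Our hard instances have exponentially many constraints. None of our bounds, and none of the upper bounds in the table, hides any dependence on that number.

\subsubsection{Linear Regression}
Exact $\ell_2$ regression with $n$ rows takes $O(sd^2(L+\log n))$ bits \cite{VWW}. The two polyhedral norms behave differently.

\begin{theorem}\label{thm:reg}
Under the assumptions of Theorem~\ref{thm:main}, exact $\ell_1$ regression and exact $\ell_\infty$ regression each require $\Omega(d^3L)$ bits.
\end{theorem}

\subsection{Our Techniques}
\subsubsection{Reusing the Variables}
We force the servers through $\Theta(d)$ phases, each costing $\Omega(d^2L)$ bits, and all phases use the same $\Theta(d)$ variables. In one phase each server holds a list of affine functions. One function in each list is \emph{true}. The three true functions sum to zero, and there is a point at which each is strictly the largest in its list. Near that point the phase places no restriction on the shared variables. We can therefore put a scaled-down copy of the next phase there, at the price of six new variables. Each server has a separate next phase for every entry of its list, and does not know which one matters. The proof of infeasibility is a facial reduction \cite{BW} with one step per phase.

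\subsubsection{Three Hidden Rotations}
The geometry of such lists gives away information about the true functions, and we must make this information expensive. We split most of the variables into three blocks and rotate each block randomly. Each server sees two blocks. In hidden coordinates the servers hold matrices $C_1,C_2,C_3$ with entries of constant size, whose sum is $-3\cdot2^{-L}T$ for a Gaussian matrix $T$. A list is a tree of depth $\Theta(d)$, and descending one level amounts to learning $Tu$ for a new random vector $u$.

If the servers had a common coordinate system, they could add the vectors $C_iu$ by sending low-order digits only. Each pair of servers does have one, given by the block they share, but no block is seen by all three. We prove by Fourier analysis that a protocol with a small multiple of $d^2L$ bits is sensitive only to low-rank frequencies of $T$, and so learns little about it. The estimate is in the spirit of Kaufman's projection theorem \cite{Kau} and of the Radon transform bounds in \cite{KR,GLPSWY}. Communication problems about products of group elements appear in \cite{GV,KL}. Any two of our servers together could read off the true functions, so the usual reduction to two parties is not available.

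\subsubsection{Adding Up the Levels}
We compare the protocol with a \emph{delayed execution}, in which one more node of the true path is revealed after every $\Theta(dL)$ bits. If each node is still hard to predict when it is revealed, then the two executions have nearly the same distribution. The delayed execution never uses the last node, which holds the answer. Comparing a planted path with a distribution that lacks it is an idea used by Ganor, Kol, and Raz \cite{GKR} and by Rao and Sinha \cite{RS}.

\section{Preliminaries}
\subsection{Notation}\label{sec:notation}
Logarithms are to base $2$. We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\mathrm{sv}_j$ for the $j$-th largest singular value. A \emph{Gaussian matrix} has independent $N(0,1)$ entries. Indices of servers and blocks are taken modulo $3$.

Fix a large absolute integer constant $c_0$. Let $r$ be an integer that is sufficiently large in terms of $c_0$, and put
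\[
m=10^5r,\qquad N=10^3r,\qquad K=\lfloor r/7\rfloor,\qquad H=mK.
\]
Let $L\ge2$ be an integer with $L\ge c_0m^2\log L$, and put
\[
\eps=L^{-c_0},\qquad \eta=2^{-L},\qquad k=\eps^{-m/8},\qquad B=rL.
\]
Then $k^K\le2^L$ and $\eps^{-2K-2}\le 2^L$. In the construction and its analysis, constants in $O(\cdot)$ do not depend on $c_0$, and $o(1)$ refers to $r\to\infty$, uniformly in $L$.

\subsection{Models of Computation and Problem Settings}
Coefficients are integers in $[-2^L,2^L]$. In the blackboard model the transcript so far determines who writes the next bit, and the final transcript determines the output. Protocols may use public coins, and their cost is the worst-case number of bits. The coordinator has no input, so a coordinator protocol can be run on a blackboard. Extra servers can be given no constraints. It therefore suffices to prove lower bounds for three servers and a blackboard.

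\subsection{Standard Estimates}
We use the following facts. The first is in \cite{DS}. The other two follow from the formulas for the area of a cap and for the marginals of the sphere.
\begin{enumerate}
\item[(F1)] An $a\times b$ Gaussian matrix has norm above $\sqrt a+\sqrt b+t$ with probability at most $e^{-t^2/2}$.
\item[(F2)] A ball of radius $\delta\le1/2$ contains at most a $(2\delta)^q$ fraction of the unit sphere in $\R^{q+1}$.
\item[(F3)] The projection of a uniform unit vector in $\R^a$ onto a fixed subspace of dimension $q\le a-2$ has density at most $a^{q/2}$.
\end{enumerate}

\section{Delayed Executions on Planted Trees}\label{sec:trees}
In a \emph{planted tree instance}, each of the three servers receives a labeled complete $k$-ary tree of depth $H$. The instance is specified by jointly distributed \emph{true labels} $\Lambda_{i,h}$, for $i\in[3]$ and $0\le h\le H$, and by \emph{decoy distributions} $\kappa_i(\,\cdot\mid\lambda_0,\dots,\lambda_{h-1})$. A path $J\in[k]^H$ is drawn uniformly and independently of the true labels. In the tree of $P_i$, the nodes on $J$ are labeled $\Lambda_{i,0},\dots,\Lambda_{i,H}$. Every other node gets an independent sample from $\kappa_i$, given the labels of its ancestors. The servers are not told $J$.

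Fix a deterministic protocol with exactly $HB$ bits. Divide a transcript $\pi$ into $H$ blocks of $B$ bits, and let $\pi_h$ be its first $h$ blocks. Consider a tree for $P_i$ that has the labels $\Lambda_{i,\le h}$ along $J_{\le h}$ and decoys at all other nodes. For a partial transcript $\pi$, let $q_{i,h}(\pi)$ be the probability that this tree is consistent with the bits that $P_i$ writes in $\pi$. It is a function of $\pi$, $J_{\le h}$, and $\Lambda_{i,\le h}$. Given $J$ and the true labels, the real execution produces $\pi$ with probability $\prod_iq_{i,H}(\pi)$.

\begin{definition}
The \emph{delayed execution} generates a transcript $\Pi$ as follows. If $P_i$ is to speak after the prefix $\pi$ during block $h$, it writes the bit $b$ with probability $q_{i,h-1}(\pi b)/q_{i,h-1}(\pi)$, using private coins. If the denominator vanishes, it writes $0$.

The true labels are \emph{unpredictable} if the following holds for all $i\in[3]$ and $h\in[H]$. For every function $\psi(\pi_h,J_{<h},\lambda_{<h},\lambda)\in[0,1]$ whose average over $\lambda\sim\kappa_i(\,\cdot\mid\lambda_{<h})$ is always at most $L^{10}/k$, the delayed execution satisfies
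\[
\E\,\psi(\Pi_h,J_{<h},\Lambda_{i,<h},\Lambda_{i,h})\le m^{-3}.
\]
\end{definition}

\begin{lemma}\label{lem:delay}
Suppose the true labels are unpredictable. Let $\mathcal E$ be an event determined by the transcript and the randomness that generates the true labels. Then
$\Pr_{\rm real}[\mathcal E]\ge0.97\Pr_{\rm delayed}[\mathcal E]-o(1)$.
\end{lemma}

\begin{proof}
Let $\gamma=1/(100H)$, so that $(1-\gamma)^{3H}\ge0.97$. Call step $h$ \emph{good} for $\pi$ if for all $i$,
\begin{equation}\label{eq:good}
q_{i,h-1}(\pi_h)\ge4^{-HB}\qquad\text{and}\qquad q_{i,h}(\pi_h)\ge(1-\gamma)\,q_{i,h-1}(\pi_h).
\end{equation}
Condition on $J$ and the true labels. If steps $1,\dots,h-1$ are good, then the delayed execution produces $\pi_h$ with probability
\begin{equation}\label{eq:tele}
\prod_{l=1}^{h}\prod_{i}\frac{q_{i,l-1}(\pi_l)}{q_{i,l-1}(\pi_{l-1})}\le(1-\gamma)^{-3(h-1)}\prod_iq_{i,h-1}(\pi_h).
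\end{equation}
So if all steps are good, the real probability of $\pi$ is at least $0.97$ times its delayed probability. It remains to show that all steps of the delayed execution are good with probability $1-o(1)$.

There are at most $2^{HB}$ values of $\pi_h$. By \eqref{eq:tele}, the probability that the earlier steps are good and the first condition in \eqref{eq:good} fails for $(i,h)$ is at most $2\cdot2^{-HB}$.

Now fix $i$, $\pi_h$, $J_{<h}$, and $\Lambda_{i,<h}$, with $q=q_{i,h-1}(\pi_h)\ge4^{-HB}$. In the experiment defining $q$, the $k$ children of $J_{<h}$ have independent labels with law $\kappa_i$. Conditioned on consistency with $\pi_h$, their joint density with respect to $\kappa_i^k$ is at most $1/q$. The label of child $b$ then has density $\rho_b(\lambda)=q_{i,h}(\pi_h)/q$, where the numerator is evaluated at $J_h=b$ and $\Lambda_{i,h}=\lambda$. Relative entropy with respect to a product measure is superadditive, so
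\[
\sum_{b=1}^k\int(\rho_b\ln\rho_b-\rho_b+1)\,d\kappa_i\le\ln(1/q)\le2HB.
\]
The integrand is nonnegative, and it is at least $\gamma^2/2$ when $\rho_b<1-\gamma$. Let $\psi$ be the fraction of $b\in[k]$ with $\rho_b(\lambda)<1-\gamma$, and let $\psi=0$ if $q<4^{-HB}$. The $\kappa_i$-average of $\psi$ is at most $4HB/(k\gamma^2)\le L^{10}/k$.

In the delayed execution, $J_h$ is uniform and independent of $(\Pi_h,J_{<h},\Lambda)$. Hence the probability that the first condition holds and the second fails for $(i,h)$ is $\E\psi\le m^{-3}$. A union bound over the $3H\le3m^2$ pairs $(i,h)$ finishes the proof.
\end{proof}

\section{Communication Complexity Lower Bound for Linear Programming}
\subsection{The Hard Instance}\label{sec:hard}
We define a planted tree instance together with a uniform bit $\sigma$, which will be the answer. The depth is divided into $m$ \emph{phases} of $K$ \emph{levels} each. The label of a node at level $j\in[K]$ of a phase has three parts:
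\begin{itemize}
\item a \emph{body} $(x_j,x'_j,z_j,g_j)\in(\R^m)^4$;
\item a \emph{pointer} $u_{j+1}\in\R^N$, where $u_{K+1}=0$;
\item a \emph{hint}, consisting of $w_j\in(\eps\Z\cap[-L,L])^N$ and $o_j\in\eps^4\Z\cap[-\eps,\eps]$, and for $j=K$ also a \emph{correction} in $\{-5,\dots,5\}^{2m+N+1}$.
\end{itemize}
The root, and each node at level $K$ of a phase other than the last, carries a \emph{header} for the phase that begins below it. The header is part of the label.

\paragraph{True labels.}
Independently for each phase, draw Haar orthogonal $m\times m$ matrices $R_1,R_2,R_3$, Gaussian $m\times N$ matrices $X_1,X_2,X_3,Z,G_1,G_2,G_3$, and a uniformly random orthonormal sequence $u_1,\dots,u_K\in\R^N$, all independent. Put
\begin{equation}\label{eq:C}
C_i=X_{i+1}-X_{i+2}-\eta(Z+\eps G_i),\qquad T=Z+\frac\eps3(G_1+G_2+G_3).
\end{equation}
Thus $C_1+C_2+C_3=-3\eta T$. The true header of $P_i$ is $(R_{i+1},R_{i+2},C_i,u_1,o_0)$, where $o_0$ has the same range as the other $o_j$. Its true body at level $j$ is
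\[
(X_{i+1}u_j,\ X_{i+2}u_j,\ Zu_j,\ G_iu_j),
\]
and its true pointer is $u_{j+1}$. We write $z_j^*=Zu_j$.

The true $w_j$ and $o_j$ are the same for all servers. Define
\[
\rho_j=\sum_{l=1}^j\eps^l(T^{\top}z^*_l+w_l),\qquad
\beta_j=\ip{z^*_j,Tu_j}-\tfrac12\|z^*_j\|^2+\eps^{-j}\ip{\rho_{j-1},u_j},\qquad \beta_{K+1}=0.
\]
Choose $w_1,\dots,w_K$ and then $o_0,\dots,o_K$ successively, by rounding to the nearest grid point, so that
\begin{equation}\label{eq:hints}
\|\rho_j\|_\infty\le\eps^{j+1},\qquad
\Big|\sum_{l=0}^j\eps^{2l}o_l+\sum_{l=1}^{j+1}\eps^{2l}\beta_l\Big|\le\eps^{2j+4}.
\end{equation}
A value outside the allowed range is replaced by $0$. Note that $w_j$ depends only on the Gaussian matrices and $u_1,\dots,u_j$, while $o_j$ depends on these and $u_{j+1}$. The true corrections are specified in Section~\ref{sec:affine}.

\paragraph{Decoys.}
Consider a node at level $j$ of a phase whose header contains the matrix $C$, and let $u_1,\dots,u_j$ be the pointers above it in that phase. A decoy label has the following independent parts. The body is a standard Gaussian vector $(x,x',z,g)$ conditioned on
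\begin{equation}\label{eq:body}
x-x'-\eta(z+\eps g)=Cu_j.
\end{equation}
For $j<K$, the pointer is a uniform unit vector orthogonal to $u_1,\dots,u_j$. The hint is uniform on its finite range. The header, if there is one, is a fresh sample from the law of the true header of $P_i$. True bodies also satisfy \eqref{eq:body}.

Call the instance \emph{regular} if:
\begin{enumerate}
\item[(a)] the seven Gaussian matrices of every phase have norm at most $3\sqrt m$;
\item[(b)] every body, and every matrix $C$ in a header, has norm at most $L$;
\item[(c)] the $z$-part of every true body is at distance at least $\eps^{1/4}$ from that of each of its siblings.
\end{enumerate}

\begin{lemma}\label{lem:regular}
The instance is regular with probability $1-o(1)$. In a regular instance \eqref{eq:hints} holds.
\end{lemma}
\begin{proof}
Condition (a) follows from (F1). Every pointer is independent of the matrix $C$ of its phase, so every body is marginally a standard Gaussian vector. By (F1), (b) fails at a given node with probability at most $e^{-L^2/20}$. There are at most $6\cdot2^{Lm}$ nodes, and $m\le\sqrt L$.

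Given \eqref{eq:body}, the $z$-part of a decoy is Gaussian with covariance at least $I/2$, so its density is at most $1$. Hence (c) fails with probability at most $3Hk(2\eps^{1/4})^m=o(1)$.

Under (a), induction on $j$ gives $\|w_j\|_\infty=O(m)$, $|\beta_j|=O(m)$, and $|o_j|=O(\eps^2m)$. So no value is out of range.
\end{proof}

\subsection{From Labels to Affine Functions}\label{sec:affine}
The shared variables are $v=(v_1,v_2,v_3,v')\in(\R^m)^3\times\R^N$. Fix a server $P_i$, any header $(R_{i+1},R_{i+2},C,u_1,o_0)$ in its tree, and any path through the phase below that header. Let
\[
\cL(v)=\eta^{-1}(R_{i+1}v_{i+1}-R_{i+2}v_{i+2}-Cv').
\]
Let $\delta_j$ be the vector with $0$ in block $i$, $R_{i+1}^{\top}x_j$ in block $i+1$, $R_{i+2}^{\top}x'_j$ in block $i+2$, and $u_j$ in the last block. By \eqref{eq:body}, $\cL(\delta_j)=z_j+\eps g_j$. Put $p_j=\sum_{l\le j}\eps^l\delta_l$. The path defines the point $p=p_K$ and the affine function
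\begin{equation}\label{eq:A}
A(v)=o_0+\sum_{j=1}^K\Big[\eps^j\ip{z_j,\cL(v-p_{j-1})}+\eps^j\ip{w_j,(v-p_j)'}+\eps^{2j}\big(o_j-\tfrac12\|z_j\|^2\big)\Big],
\end{equation}
where a prime denotes the last block. This function does not depend on $v_i$.

Next we round. Round the gradient of $A$ to the nearest multiples of $\eps^{K+1}$, and round $A(p)$ to the nearest multiple of $\eps^{2K+2}$. Add the correction, measured in these units, to the $2m+N$ gradient coordinates outside block $i$ and to the value. Call the results $\tilde a$ and $\tilde b$. Let $Q=\eta^{-1}\eps^{-2K-2}$, let $\hat p$ be $Qp$ rounded to integers, and define
\[
\hat A(v)=Q^2\,\tilde b+\ip{Q\tilde a,\,v-\hat p}.
\]
This function has integer coefficients.

We now specify the true corrections. Let $A_1^*,A_2^*,A_3^*$ be the functions of the true paths in one phase. The true points of the three servers agree on shared blocks. So there is a single point $p^*$ that agrees with the true point of $P_i$ outside block $i$, for each $i$. Let $\hat p^*$ be $Qp^*$ rounded. By \eqref{eq:C}, the average of the three maps $\cL$ is $v\mapsto Tv'$. Substituting this into \eqref{eq:A} gives
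\[
\frac13\sum_iA_i^*(v)=\ip{\rho_K,(v-p^*)'}+\sum_{j=0}^K\eps^{2j}o_j+\sum_{j=1}^K\eps^{2j}\beta_j.
\]
If \eqref{eq:hints} holds, the three rounded gradients sum to at most $4$ units in each coordinate, and the three rounded values sum to at most $1$ unit. Choose the true corrections, by any fixed rule, so that the gradients $\tilde a$ sum to zero and the values $\tilde b$ sum to zero. The one exception is the last phase, where the values are made to sum to $\sigma$ units. If \eqref{eq:hints} fails, the corrections are zero. Thus $\sigma$ affects only the labels at depth $H$.

\begin{lemma}\label{lem:margin}
There is an integer $W$ with $2^L\le W\le2^{O(L)}$ such that the following hold in every regular instance.
\begin{enumerate}
\item For every path, $\|\hat p\|_\infty$, $\|\nabla\hat A\|_1$, and $|\hat A(0)|$ are at most $W$.
\item In every phase, $\hat A_1^*+\hat A_2^*+\hat A_3^*$ is constant. It is positive if the phase is the last one and $\sigma=1$, and zero otherwise.
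\item If $\hat A$ belongs to another path below the same true header of $P_i$, then $\hat A_i^*(\hat p^*)\ge\hat A(\hat p^*)+4^L+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (b), $\|\delta_j\|$ and $\|\cL(\delta_j)\|$ are at most $2L$, and we have $\|w_j\|\le L^2$. Hence $\|p\|\le1$, $|A(p)|\le1$, and $\|\nabla A\|\le1/\eta$. Since $Q\le4^L$, Part 1 follows. Part 2 holds by the choice of the corrections.

For Part 3, let $j$ be the first level at which the path leaves the true path. Evaluate \eqref{eq:A} at $p^*$ for both paths. The terms before level $j$ coincide. The two paths share $p_{j-1}$ and $u_j$, so
\[
\|\cL(p^*-p_{j-1})-\eps^jz_j^*\|=O(\eps^{j+1}L),\qquad \|(p^*-p_j)'\|=O(\eps^{j+1}).
\]
For either path, term $j$ is therefore $\eps^{2j}(\ip{z_j,z_j^*}-\frac12\|z_j\|^2)+O(\eps^{2j+1}L^2)$. Each term $l>j$ is $O(\eps^{l+j}L^2)$. Thus
\[
A_i^*(p^*)-A(p^*)\ge\tfrac12\eps^{2j}\|z_j-z_j^*\|^2-O(\eps^{2j+1}L^2).
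\]
Rounding and correction change each value by $O(\eps^{2K+2})$. They change each gradient coordinate by $O(\eps^{K+1})$, and this error is multiplied by $p^*-p$, which has norm $O(\eps^jL)$ outside block $i$. Replacing $p,p^*$ by $\hat p/Q,\hat p^*/Q$ contributes $O(\sqrt m/(\eta Q))$. All three errors are $O(\eps^{2j+1}L^2)$. By (c),
\[
\hat A_i^*(\hat p^*)-\hat A(\hat p^*)\ge Q^2\eps^{2j}\big(\tfrac12\eps^{1/2}-O(\eps L^2)\big)\ge Q^2\eps^{2K+1}\ge4^L+1.\qedhere
\]
\end{proof}

\subsection{The Linear Program}\label{sec:lp}
Number the paths through a phase by $\nu\in[k^K]$, so that $J=(\nu_1^*,\dots,\nu_m^*)$. Let $M=10W^2$. Besides $v$, the program has variables $e_t,\xi_t,\xi'_t,y_{1,t},y_{2,t},y_{3,t}$ for $t\in[m]$. Write
\[
D_t(\nu)=\xi'_t-2\nu\xi_t+\nu^2e_t.
\]
Every server holds the fixed constraints
\begin{equation}\label{eq:public}
e_1=1,\qquad e_t=Me_{t+1}\ \ (t<m),\qquad D_t(\nu)\ge0\ \ \text{for all }\nu,\qquad y_{1,t}+y_{2,t}+y_{3,t}\le0.
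\end{equation}
A sequence $(\nu_1,\dots,\nu_t)$ selects a path through the first $t$ phases of the tree of $P_i$. Let $\hat p_\tau$ be the point of its phase $\tau$, and let $\hat A$ be the function of its phase $t$. For every $t\in[m]$ and every such sequence, $P_i$ holds the constraint
\begin{equation}\label{eq:private}
y_{i,t}\ \ge\ \Big\langle\nabla\hat A,\ v-\sum_{\tau<t}e_\tau\hat p_\tau\Big\rangle+e_t\hat A(0)+D_t(\nu_t)-M\sum_{\tau<t}D_\tau(\nu_\tau).
\end{equation}
A server for which Part 1 of Lemma~\ref{lem:margin} fails discards its constraints \eqref{eq:private}. The program has at most $10m$ variables, and its coefficients are integers of size $2^{O(L)}$.

\begin{lemma}\label{lem:lp}
The program of a regular instance is feasible if and only if $\sigma=0$.
\end{lemma}
\begin{proof}
Let $\hat A^*_{i,t}$ and $\hat p^*_t$ be the true functions and point of phase $t$. Suppose the program is feasible. Add the three constraints \eqref{eq:private} for $(\nu_1^*,\dots,\nu_t^*)$. The gradient of $P_i$ vanishes on block $i$, so we may replace its points by the $\hat p^*_\tau$, and then the inner products cancel. Hence
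\[
0\ge e_t\sum_i\hat A^*_{i,t}(0)+3D_t(\nu_t^*)-3M\sum_{\tau<t}D_\tau(\nu_\tau^*).
\]
By induction, $D_t(\nu_t^*)=0$ for all $t<m$. Since $e_m>0$, the case $t=m$ gives $\sigma=0$.

Conversely, suppose $\sigma=0$. Set
\[
e_t=M^{1-t},\quad v=\sum_te_t\hat p^*_t,\quad(\xi_t,\xi_t')=e_t\big(\nu_t^*,(\nu_t^*)^2\big),\quad y_{i,t}=e_t\hat A^*_{i,t}(\hat p^*_t+\Delta_t),
\]
where $\Delta_t=\sum_{\tau>t}M^{t-\tau}\hat p^*_\tau$. Then $\|\Delta_t\|_\infty\le2W/M$ and $D_t(\nu)=e_t(\nu-\nu_t^*)^2\le4^Le_t$. The constraints \eqref{eq:public} hold.

Consider \eqref{eq:private} for a sequence that agrees with $J$ before phase $t$. Its right side is
\[
e_t\big[\hat A(\hat p^*_t+\Delta_t)+(\nu_t-\nu_t^*)^2\big].
\]
If $\nu_t=\nu^*_t$, the constraint holds with equality. Otherwise its slack is at least $e_t(1-4W^2/M)>0$, by Part 3 of Lemma~\ref{lem:margin}.

Finally, suppose the sequence first differs from $J$ in phase $\tau<t$. The second argument of the inner product has entries at most $4We_\tau$ in absolute value outside block $i$. So the right side is at most $e_\tau(4W^2+W+4^L-M)\le-4W^2e_\tau$. The left side is at least $-3W^2e_t$, so the constraint holds.
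\end{proof}

We will also use a symmetry of the construction. Take one header and an orthogonal matrix $O$. Multiply the three matrices of the header on the left by $O$, and do the same to the four parts of every body in the phase below it. By \eqref{eq:A} and the definition of $\delta_j$, this changes no constraint. By \eqref{eq:body}, it maps decoy distributions to decoy distributions.

\subsection{Randomized Lower Bound for Testing Feasibility}
We need the following theorem, whose proof is deferred to Section~\ref{sec:unpred}.

\begin{theorem}\label{thm:unpred}
For every deterministic protocol with $HB$ bits in which each server sees only its constraints, the true labels are unpredictable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose a randomized protocol decides feasibility of the programs of Section~\ref{sec:lp} with at most $HB$ bits and error at most $1/3$. Fix its coins so that the error on our distribution is at most $1/3$, and pad it to exactly $HB$ bits. Interpret the output ``infeasible'' as the guess $\sigma=1$.

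The delayed execution does not use the labels at depth $H$. Its transcript is therefore independent of $\sigma$, and its guess is wrong with probability $1/2$. By Theorem~\ref{thm:unpred} and Lemma~\ref{lem:delay}, the real guess is wrong with probability at least $0.48-o(1)$. By Lemmas~\ref{lem:regular} and~\ref{lem:lp}, the protocol then errs with probability at least $0.48-o(1)$, a contradiction. So more than $HB=\Omega(m^3L)$ bits are needed.

Given $d$ and a bit length $L_0\ge d^2\log d$, take $L=\lfloor c_1L_0\rfloor$ and $r=\lfloor c_2d\rfloor$ for small constants $c_1,c_2>0$. The programs then have at most $d$ variables and $L_0$-bit coefficients. Since $L/\log L=\Omega(d^2)$, the requirement $L\ge c_0m^2\log L$ holds when $c_2$ is small enough.
\end{proof}

\section{Lower Bounds for Short Coefficients and for Regression}
\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $d'=\lfloor\frac14(dL/\log(dL))^{1/3}\rfloor\le d/4$, let $q=\lfloor d/(d'+1)\rfloor$, and let $L'=qL$. Then $L'\ge dL/(2d')\ge d'^2\log d'$.

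Take a program with $d'$ variables and $L'$-bit coefficients, and add a variable fixed to $1$ that carries the constant terms. Replace each variable $x$ by variables $x^{(0)},\dots,x^{(q-1)}$ with the constraints $x^{(a+1)}=2^Lx^{(a)}$. Each server writes its coefficients in base $2^L$. This gives an equivalent program with at most $d$ variables and $L$-bit coefficients, without communication. Theorem~\ref{thm:main} gives the bound $\Omega(d'^3L')=\Omega(d'^2dL)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
At the feasible point of Lemma~\ref{lem:lp}, every slack is at most $2U$, for a fixed integer $U=2^{O(L)}$. For $\ell_\infty$, replace each constraint $\ip{a,x}\le b$ by the residual $\ip{a,x}-b+U$. For $\ell_1$, replace it by the two residuals $\ip{a,x}-b$ and $\ip{a,x}-b+2U$.

In the first case the residual has absolute value at most $U$ exactly when the slack lies in $[0,2U]$. In the second case the sum of the two absolute values attains its minimum $2U$ under exactly the same condition. So in a feasible regular instance, every minimizer is a feasible point. Each server can check the output and report one bit, which decides feasibility. The proof of Theorem~\ref{thm:main} now applies.
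\end{proof}

\section{Unpredictability of the True Labels}\label{sec:unpred}
This section proves Theorem~\ref{thm:unpred}. We first bound what one server can learn about its hidden matrices as a whole, and then pass to a single random direction.

\subsection{A Bound on the Leakage}
In this subsection $R_i,X_i,Z,G_i,C_i$ are as in Section~\ref{sec:hard}, except that the Gaussian matrices have $N'$ columns, where $N/2\le N'\le N$. Let $Y=(X_2,X_3,Z,G_1)$, viewed as a $4m\times N'$ matrix. It determines $C_1$. Let $\cG$ be the event that all seven Gaussian matrices have norm at most $3\sqrt m$.

\begin{lemma}\label{lem:leak}
Let $\Pi$ be the transcript of a private-coin protocol with at most $rmL/16$ bits, in which $P_i$ has input $(R_{i+1},R_{i+2},C_i)$. Suppose there is a subspace $V\subseteq\R^m$ of dimension at most $r$ such that the behavior of $P_3$ does not change when its three matrices are multiplied on the left by an orthogonal matrix fixing $V$ pointwise. Let $\Psi(\pi,R_2,R_3,Y)\in[0,1]$ satisfy
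\[
\E[\Psi(\pi,R_2,R_3,Y)\mid R_2,R_3,C_1]\le\alpha\qquad\text{for every fixed }\pi.
\]
Then
\[
\E[\one_{\cG}\Psi(\Pi,R_2,R_3,Y)]\le\alpha\,L^{O(m^2)}\eps^{-4rm}+2^{-rmL/16}.
\]
\end{lemma}

\begin{proof}
We use $\hat f(\Xi)=\int f(C)e^{-\mathrm i\ip{\Xi,C}}dC$ on $\R^{m\times N'}$.

\paragraph{Step 1: a convolution.}
Given the inputs, a transcript $\pi$ has probability $f_1f_2f_3$, where $f_i\in[0,1]$ depends on $\pi$ and the input of $P_i$. We regard $f_i$ as a function of $C_i$. For $i=2,3$, redefine $f_i$ to be zero when $\|C_i\|_F>L$. This has no effect on $\cG$. Now $\sum_\pi f_1f_2f_3\le1$ for all inputs, and $f_2,f_3$ have $L_1$ and $L_2$ norms at most $L^{O(m^2)}$.

By \eqref{eq:C}, we have $C_2+C_3=S-\eta\eps(G_2+G_3)$, where
\[
S=X_3-X_2-2\eta Z=-C_1-\eta(3Z+\eps G_1).
\]
Given everything except $X_1$, the matrix $C_2$ has density at most $1$. Let $\varphi$ be the density of $N(0,2\eta^2\eps^2I)$, and let $F_\pi=\E_{R_1}[f_2*f_3*\varphi]$. This function depends only on $\pi,R_2,R_3$. We obtain
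\begin{equation}\label{eq:conv}
\Pr[\Pi=\pi,\ \cG\mid R_2,R_3,Y]\le f_1\,F_\pi(S).
\end{equation}
The left side vanishes unless every entry of $S+C_1$ is at most $\eta L$ in absolute value. Integrating $\sum_\pi f_1f_2f_3\le1$ over the ball $\|C_2\|_F\le L$ shows that, for every $C_1$ and every matrix $S'$,
\begin{equation}\label{eq:mass}
\sum_\pi f_1\,F_\pi(S')\le L^{O(m^2)}.
\end{equation}

\paragraph{Step 2: low-rank frequencies.}
Let
\[
\Omega=\{\Theta:\ \|\Theta\|_F\le L^2/\eps,\ \mathrm{sv}_{2r}(\Theta)\le1\},
\]
and let $\cN$ be the set of integer matrices within entrywise distance $1$ of $\Omega$. Each $\Theta\in\Omega$ is within operator norm $1$ of a product $\Theta_1\Theta_2^{\top}$ whose factors have $2r$ columns, with entries bounded by $L^2/\eps$ and $1$ respectively. Round $\Theta_1$ to integers and $\Theta_2$ to multiples of $\eps/L^2$. This changes each entry of the product by $O(r)$. Hence
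\[
|\cN|\le(3L^2/\eps)^{2r(m+N')}\,O(r)^{mN'}\le L^{O(m^2)}\eps^{-4rm}.
\]
Define the multiplier
\[
\tau(\Xi)=\sum_{\mu\in\cN}\prod_{a,b}\max\{0,\,1-|\eta\Xi_{ab}-\mu_{ab}|\}.
\]
It takes values in $[0,1]$, and it equals $1$ when $\eta\Xi\in\Omega$. Write $F_\pi=F_\pi^{0}+F_\pi^1$, where $F^0_\pi$ has Fourier transform $\tau\hat F_\pi$.

The inverse Fourier transform of one factor of $\tau$ has modulus
\[
\frac1{2\pi\eta}\Big(\frac{\sin(x/2\eta)}{x/2\eta}\Big)^2\le\frac1\eta\cdot\frac1{1+(x/\eta)^2}.
\]
Shifting $x$ by at most $\eta L$ changes the right side by a factor $O(L^2)$. Let $\chi$ be the product of Cauchy densities of scale $\eta$. Since $F_\pi\ge0$, whenever the left side of \eqref{eq:conv} is nonzero we have
\[
|F^0_\pi(S)|\le|\cN|\,L^{O(m^2)}\,(F_\pi*\chi)(-C_1).
\]
This bound and $f_1$ depend on $Y$ only through $C_1$. So we can apply the assumption on $\Psi$, and then \eqref{eq:mass}, to get
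\begin{equation}\label{eq:split}
\E[\one_\cG\Psi(\Pi,R_2,R_3,Y)]\le\alpha\,|\cN|\,L^{O(m^2)}+\sum_\pi\E|F^1_\pi(S)|.
\end{equation}

\paragraph{Step 3: the other frequencies.}
The matrix $S$ is independent of the rotations and has density at most $1$. By Plancherel's theorem,
\[
\big(\E|F_\pi^1(S)|\big)^2\le\E\|F^1_\pi\|_2^2\le\int_{\eta\Xi\notin\Omega}\E_{R_2,R_3}\big|\E_{R_1}\hat f_2(\Xi)\hat f_3(\Xi)\big|^2\,\hat\varphi(\Xi)^2\,d\Xi.
\]
Now $f_2$ depends on $(R_3,R_1)$ and $f_3$ depends on $(R_1,R_2)$. Apply Cauchy--Schwarz in $R_1$ and use the independence of $R_2$ and $R_3$, as in the Loomis--Whitney inequality. The expectation in the integrand is then at most $\E|\hat f_2(\Xi)|^2\cdot\E|\hat f_3(\Xi)|^2$. Therefore
\begin{equation}\label{eq:sup}
\big(\E|F_\pi^1(S)|\big)^2\le L^{O(m^2)}\sup_{\eta\Xi\notin\Omega}\hat\varphi(\Xi)^2\,\E|\hat f_3(\Xi)|^2.
\end{equation}
If $\|\eta\Xi\|_F>L^2/\eps$, then $\hat\varphi(\Xi)\le e^{-L^4}$, while $|\hat f_3|\le L^{O(m^2)}$. So assume that $\mathrm{sv}_{2r}(\Xi)>1/\eta$.

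Let $O$ be a uniform orthogonal matrix fixing $V$ pointwise. The pairs $(OR_1,OR_2)$ and $(R_1,R_2)$ have the same law. The invariance of $P_3$ therefore gives $\E|\hat f_3(\Xi)|^2=\E\,\E_O|\hat f_3(O\Xi)|^2$.

Put $f(C)=f_3(C)e^{\|C\|_F^2/(2L^4)}$, so that $\|f\|_2\le L^{O(m^2)}$. Then $\hat f_3=\hat f*\varphi'$, where $\varphi'$ is the density of $N(0,L^{-4}I)$. Jensen's inequality gives $|\hat f_3|^2\le|\hat f|^2*\varphi'$. Hence
\[
\E_O|\hat f_3(O\Xi)|^2\le\|\hat f\|_2^2\,\sup_{\Xi'}\E_O\varphi'(O\Xi-\Xi')
\le L^{O(m^2)}\Big(\sup_{\Xi'}\Pr_O[\|O\Xi-\Xi'\|_F\le1]+e^{-L^4/2}\Big).
\]
Project the columns of $\Xi$ onto $V^\perp$. Since $\dim V\le r$, the result has at least $r$ singular values above $1/\eta$. Let $a_1,\dots,a_r\in V^\perp$ be corresponding left singular vectors. If $\|O\Xi-\Xi'\|_F\le1$, then each $Oa_l$ lies within $\eta$ of a point determined by $\Xi$ and $\Xi'$. Given its predecessors, $Oa_l$ is uniform on a unit sphere of dimension at least $m-2r\ge m/2$. By (F2), the probability is at most $(2\eta)^{rm/2}$.

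In both cases the right side of \eqref{eq:sup} is at most
\[
L^{O(m^2)}\big((2\eta)^{rm/2}+e^{-L^4/2}\big)\le2^{-rmL/4}.
\]
There are at most $2^{rmL/16}$ transcripts. So the last sum in \eqref{eq:split} is at most $2^{rmL/16}\cdot2^{-rmL/8}$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unpred}}
Fix a depth $h$, at level $j$ of some phase, and a function $\psi$ as in the definition of unpredictability. We treat $P_1$. The other two servers follow by shifting indices. The idea is that predicting one true body would, by repetition, predict a constant fraction of the columns of $Y$.

\paragraph{Step 1: reduction to the body.}
A hint has at most $\Gamma=L^{O(m)}\eps^{-2N}$ possible values. Define $\psi'$ by summing $\psi$ over all hints, averaging over the decoy distribution of the pointer and header, and truncating at $1$. Given $\Pi_h$, the earlier labels, and the true body, the true pointer and header have exactly their decoy distribution. Hence $\E\psi\le\E\psi'$. The average of $\psi'$ over a decoy body is at most
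\[
\alpha_0=\Gamma L^{10}/k\le L^{O(m)}\eps^{m/8-2N}.
\]

\paragraph{Step 2: conditioning.}
Condition on $J$, on the hidden data of all earlier phases, and on their blocks of the transcript. Condition also on $u_1,\dots,u_{j-1}$ and on their images under the seven Gaussian matrices. These images span a subspace $V$ of dimension at most $7K\le r$.

From now on restrict all Gaussian matrices to the orthogonal complement of $u_1,\dots,u_{j-1}$, which we identify with $\R^{N'}$ for $N'=N-j+1$. The restrictions and the rotations are distributed as in Lemma~\ref{lem:leak}. The vector $u=u_j$ is an independent uniform unit vector, and the true body of $P_1$ is $Yu$.

Let $\pi^0$ be the first $j-1$ blocks of the present phase, and let $\pi'$ be block $j$. Let $\omega=(w_1,\dots,w_{j-1},o_0,\dots,o_{j-2})$. It is a function of the Gaussian matrices and has at most $\Gamma^K$ values. Neither $\omega$ nor the generation of $\pi^0$ involves $u$. The number $o_{j-1}$ does depend on $u$, and it enters only the generation of $\pi'$ and the arguments of $\psi'$.

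For a fixed value $o$, let $\theta_o$ be the value of $\E[\one_\cG\psi']$ when $o$ is substituted for $o_{j-1}$ in both places. There are at most $3\eps^{-3}$ values of $o$. By (F1),
\begin{equation}\label{eq:sumo}
\E\psi'\le7e^{-m/2}+\sum_o\theta_o.
\end{equation}

\paragraph{Step 3: repetition.}
Fix $o$, and let $n_0=N/4$. After drawing the matrices and $\pi^0$, draw $n_0$ conditionally independent copies $(u^l,\pi^l)$ of $(u,\pi')$. Let $\psi_l$ be the value of $\psi'$ on copy $l$.

Let $\mathcal S$ be the event that each $u^l$ is at distance at least $1/L$ from the span of $u^1,\dots,u^{l-1}$. By (F3), given the earlier copies, this fails for $u^l$ with probability at most $(2\sqrt N/L)^{N/4}\le L^{-N/8}$. Integrate out the copies in reverse order, and then apply Jensen's inequality over the matrices and $\pi^0$. This gives
\begin{equation}\label{eq:lower}
\E\Big[\one_\cG\one_{\mathcal S}\prod_l\psi_l\Big]\ge\max\{0,\,\theta_o-L^{-N/8}\}^{n_0}.
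\end{equation}

\paragraph{Step 4: applying the leakage bound.}
Fix $u^1,\dots,u^{n_0}$ satisfying $\mathcal S$, and substitute a fixed value for $\omega$. Then $(\pi^0,\pi^1,\dots,\pi^{n_0})$ is the transcript of a private-coin protocol on the inputs $(R_{i+1},R_{i+2},C_i)$. Its length is at most $(K+n_0)B\le rmL/16$.

An orthogonal matrix fixing $V$ pointwise fixes the earlier true bodies of this phase and the conditioned columns of $C_3$. By the symmetry noted at the end of Section~\ref{sec:lp}, applying it to $(R_1,R_2,C_3)$ preserves the law of the constraints of $P_3$ in each experiment defining a probability $q_{3,h'}$ with $h'<h$. So it preserves the behavior of $P_3$, as Lemma~\ref{lem:leak} requires.

Take $\Psi=\one[\|Y\|\le6\sqrt m]\prod_l\psi_l$. The indicator equals $1$ on $\cG$. Fix a transcript, and condition on $(R_2,R_3,C_1)$. The columns of $Y'=Y-\E[Y\mid C_1]$ are independent standard Gaussian vectors in the $3m$-dimensional kernel of the map on the left of \eqref{eq:body}. In particular, each $Yu^l$ has the distribution of a decoy body for the pointer $u^l$.

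The Gram determinant of the $u^l$ is at least $L^{-2n_0}$. So the joint density of the vectors $Y'u^l$ is at most $(L/\sqrt{2\pi})^{3mn_0}$. Where $\Psi\ne0$, we have $\|Y'u^l\|^2\le\|Y\|^2\le36m$. On this region the joint density is therefore at most $(L^{3m}e^{18m})^{n_0}$ times the product of the marginal densities. It follows that
\[
\E[\Psi\mid R_2,R_3,C_1]\le(L^{O(m)}\alpha_0)^{n_0}.
\]
Apply Lemma~\ref{lem:leak}, sum over the values of $\omega$, and average over the $u^l$. The left side of \eqref{eq:lower} is then at most
\[
\Gamma^K\Big((L^{O(m)}\alpha_0)^{n_0}L^{O(m^2)}\eps^{-4rm}+2^{-rmL/16}\Big).
\]
Take $n_0$-th roots, using $n_0=250r$ and $2N=0.02m$. We get
\[
\theta_o\le L^{-N/8}+L^{O(m)}\eps^{\,m/8-0.02m-0.016m-8K}+L^{O(m)}\eps^{-8K}2^{-mL/4000}.
\]
The exponent of $\eps$ in the middle term is at least $m/16$. Since $\eps=L^{-c_0}$, this term is at most $L^{-m}$ once the constant $c_0$ is large enough. The last term is also at most $L^{-m}$, because $L\ge c_0m^2\log L$. By \eqref{eq:sumo},
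\[
\E\psi'\le7e^{-m/2}+9L^{3c_0-N/8}\le m^{-3}
\]
for sufficiently large $r$. This holds for every outcome of the conditioning in Step 2, so $\E\psi\le m^{-3}$. \qed

\section{Discussion}
With three servers and long coefficients, finding a certificate for a linear program costs $\Omega(d)$ times as much as checking one, and the center-of-gravity protocol is optimal up to a factor of $\log^2d$. We have not determined the complexity for all $s$, $d$, and $L$. Our construction uses three servers in an essential way, so the gap for two servers, including the one in \cite{BKMS}, remains. It is open whether $\Omega(d^3L)$ holds when $L$ is logarithmic in $d$, or when there are only polynomially many constraints. Our lower bound also does not address how the cost grows with $s$ in the coordinator model.

\end{document}
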